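\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[a4paper, total={6.5in, 9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\allowdisplaybreaks

\title{Distance Reduction Beyond Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clarke and Kosta proved that a minimal Markov basis of a complete intersection monomial curve is distance reducing as soon as it reduces the distance of the circuits. We extend this circuit test to all Markov bases glued from single columns and Laplacian bases. The components may be curves in $\mathbb A^3$, Gorenstein curves in $\mathbb A^4$, or members of a family of non-glued curves that exists in every higher dimension. We determine exactly which distance reducing bases keep the circuit test valid under gluing. We also settle the two gluing conjectures of Clarke and Kosta. The first is true for glued Markov bases and false for general ones, for which distance reduction is coNP-complete. The second is false even when the minimal Markov basis is unique.
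\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Algebraic Statistics, one samples contingency tables with fixed marginals by running a random walk on a fiber of an integer matrix $A$. The steps of the walk come from a \textit{Markov basis}, a set of moves that connects every fiber. Diaconis and Sturmfels \cite{DS} identified these sets with the binomial generating sets of the toric ideal $I_A$. Connectivity alone does not say how many moves are needed to join two tables. For this reason Takemura and Aoki \cite{TA} introduced \textit{distance reducing} Markov bases, for which two points of a fiber can always be brought closer in the $1$-norm by a single move.

Distance reduction can be tested on the Graver basis \cite[Theorem~7.4]{CK}, but this set is usually enormous. Clarke and Kosta showed that, for complete intersection monomial curves, the $\binom n2$ circuits are enough.

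\begin{theorem*}[{\cite[Corollary~5.2]{CK}}]
A minimal Markov basis of a complete intersection monomial curve is distance reducing if and only if it reduces the distance of the circuits.
\end{theorem*}

A matrix for which this equivalence holds is said to have the \textit{circuit reduction property}. The paper \cite{CK} also proves the property for curves in $\mathbb A^3$, treats glued curves in $\mathbb A^4$, and gives a curve in $\mathbb A^4$ for which it fails. More recently, Clarke, Kosta and Milner \cite{CKM} proved it for complete intersection toric ideals of graphs. Three problems about the remaining monomial curves are posed in \cite[Section~9]{CK}. Conjecture~9.1 states that a curve glued from components of size at most $3$ has the circuit reduction property. Conjecture~9.3 states that the property is closed under gluing. Question~9.4 asks for a characterisation of distance reduction for curves that admit no gluing.

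\subsection{Our results}

Markov bases of two curves combine, with one extra move, into a Markov basis of their gluing. We call such a basis \textit{glued}. Every minimal Markov basis of a complete intersection curve is glued from single columns. Our main theorem allows, as further components, the \textit{Laplacian bases} of Definition~\ref{def: laplacian}, whose moves are cuts of a weighted directed graph.

\begin{theorem*}[Theorem~\ref{thm: main}]
Let $M$ be a Markov basis of a monomial curve that is glued from single columns and Laplacian bases. Then $M$ is distance reducing if and only if it reduces the distance of the circuits. Both are equivalent to an explicit condition (R), given by linear inequalities in the entries of $M$.
\end{theorem*}

This contains the theorem of Clarke and Kosta. It also gives the circuit reduction property for every Gorenstein curve in $\mathbb A^4$ and, for each $n \ge 3$, for a family of curves in $\mathbb A^n$ that have $2^{n-1}-1$ minimal generators and admit no gluing. So it answers Question~9.4 for these curves. In the setting of Conjecture~9.1 we obtain the following.

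\begin{theorem*}[Corollary~\ref{cor: size three}]
Let $A$ be glued from components of size at most $3$. The circuit test is valid for every Markov basis glued from minimal Markov bases of the components. In particular, Conjecture~9.1 holds whenever $A$ has a unique minimal Markov basis.
\end{theorem*}

The proof is an induction on a strengthening of distance reduction that we call \textit{stability}. No weaker hypothesis could be used.

\begin{theorem*}[Theorem~\ref{thm: stable characterisation}]
A distance reducing Markov basis $M$ of a monomial curve is stable if and only if the circuit test is valid for every Markov basis glued from $M$ and single columns.
\end{theorem*}

We then show that neither the hypothesis on the components nor the hypothesis that the basis is glued can be dropped.

\begin{theorem*}[Theorems~\ref{thm: not closed} and \ref{thm: hardness}]
Conjecture~9.3 fails for $\begin{pmatrix}52&62&38&108&127\end{pmatrix}$, which has a unique minimal Markov basis. Conjecture~9.1 fails for minimal Markov bases that are not glued from those of the components. For curves with components of size at most $3$, it is coNP-complete to decide whether a minimal Markov basis that reduces the distance of the circuits is distance reducing.
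\end{theorem*}

So, unless $\mathrm P = \mathrm{NP}$, Conjecture~9.1 cannot be repaired by replacing the circuits with another test set computable in polynomial time. Finally, Proposition~\ref{prop: projective} shows that the theorems of \cite{CK} and \cite{CKM} do not extend to all complete intersections, even to homogeneous ones with two rows.

\subsection{Paper outline}

Section~\ref{sec: prelim} collects the facts we need on distance reduction and gluings. In Section~\ref{sec: stable} we introduce stability and determine its behaviour under gluing. In Section~\ref{sec: laplacian} we study Laplacian bases and prove the main theorem. Section~\ref{sec: limits} contains the counterexamples and the hardness result. We end with two questions in Section~\ref{sec: discussion}.

\section{Preliminaries}\label{sec: prelim}

\noindent\textbf{Notation.}
Let $\NN = \{0,1,2,\dots\}$ and $[n] = \{1,\dots,n\}$, and let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. For $u \in \ZZ^n$, we write $u_i$ for the $i$th coordinate, with its sign. The positive and negative parts $u^+, u^- \in \NN^n$ are the \textit{sides} of $u$. We put
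\[
\|u\| = \sum_i |u_i| \quad\text{and}\quad \delta(u) = \sum_i u_i = \|u^+\| - \|u^-\|.
\]
We say that $x$ \textit{dominates} $y$ if $x \ge y$ coordinatewise. A \textit{monomial curve} in $\mathbb A^n$ is a matrix $A = \begin{pmatrix} a_1 & \dots & a_n \end{pmatrix}$ of positive integers, and $n$ is its \textit{size}. All kernels are integer kernels, so nothing changes when $A$ is rescaled. A \textit{circuit} is a nonzero element of $\ker(A)$ with minimal support and coprime entries. The circuits of a monomial curve have two nonzero coordinates.

\medskip
\noindent\textbf{Markov bases.}
A finite set $M \subseteq \ker(A) \setminus \{0\}$ is a \textit{Markov basis} if any two points of a fiber $\{x \in \NN^n : Ax = t\}$ are joined by a path in the fiber with steps in $\pm M$. We consider its elements, the \textit{moves}, up to sign. The \textit{degree} of a move $u$ is $Au^+$. A nonzero $z \in \ker(A)$ is \textit{primitive} if no other nonzero $y \in \ker(A)$ has $y^+ \le z^+$ and $y^- \le z^-$. The moves of a minimal Markov basis are primitive. Since $I_A$ is positively graded, all minimal Markov bases have the same number of moves in each degree. See \cite{Sturmfels} for background.

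\begin{lemma}\label{lem: unique}
If the $2|M|$ sides of the moves of a Markov basis $M$ are pairwise incomparable, then $M$ is the unique minimal Markov basis.
\end{lemma}

\begin{proof}
Let $u \in M$. The only step available at $u^+$ leads to $u^-$, and conversely. So $\{u^+,u^-\}$ is a fiber, and every Markov basis contains $u$ up to sign.
\end{proof}

\noindent\textbf{Distance reduction.}
We use the definition of \cite{TA, CK} in the form given in \cite{CKM}.

\begin{definition}
A move $u$ \textit{reduces} $z$ if $u^+ \le z^+$ and $\|z-u\| < \|z\|$. A set $M$ \textit{reduces the distance} of $z$ if some $u \in \pm M$ reduces $z$ or $-z$. It is \textit{distance reducing} if it reduces the distance of every nonzero element of $\ker(A)$.
\end{definition}

\begin{lemma}\label{lem: gain}
If $u^+ \le z^+$, then
\begin{equation}\label{eqn: gain}
\|z\| - \|z-u\| = \delta(u) + 2\sum_j \min(u_j^-, z_j^-).
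\end{equation}
\end{lemma}

\begin{proof}
If $u_j \ge 0$, then $|z_j| - |z_j-u_j| = u_j$. If $u_j < 0$, then $|z_j| - |z_j-u_j| = u_j + 2\min(u_j^-,z_j^-)$.
\end{proof}

We call \eqref{eqn: gain} the \textit{gain} of $u$ on $z$. A \textit{heavy side} of $M$ is a vector $u^+$ with $u \in \pm M$ and $\delta(u) > 0$. We often use the following consequence of the lemma: if a side of $z$ dominates a heavy side of $M$, then $M$ reduces the distance of $z$.

\subsection{Gluings of Markov bases}

A monomial curve $C = [A \mid B]$ is a \textit{gluing}, written $C = A \circ B$, if the positive generator $g$ of $\ZZ A \cap \ZZ B$ satisfies $g = Ap = Bq$ for some non-negative integer vectors $p$ and $q$. We call $g$ the \textit{gluing degree} and $w = (p,-q)$ a \textit{gluing move}. In this case
\begin{equation}\label{eqn: kernel}
\ker(C) = \ker(A) \oplus \ker(B) \oplus \ZZ w,
\end{equation}
where vectors are padded with zeros. If $M_A$ and $M_B$ are Markov bases of $A$ and $B$, then $M_A \cup M_B \cup \{w\}$ is a Markov basis of $C$; see \cite{Delorme} and \cite[Theorem~1.4]{Rosales}. We call it a \textit{gluing} of $M_A$ and $M_B$.

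To construct gluings, take curves $A$ and $B$, each with coprime entries, and nonzero $p,q \ge 0$ with $\gcd(Ap,Bq) = 1$. Then
\begin{equation}\label{eqn: construct}
[\,(Bq)A \mid (Ap)B\,]
\end{equation}
is a gluing with move $(p,-q)$, and its entries are again coprime.

\begin{definition}
A Markov basis is \textit{glued from} a family of Markov bases if it is obtained from members of the family by zero or more gluings and permutations of the columns. A \textit{single column} stands for the empty Markov basis of a curve of size one.
\end{definition}

\begin{lemma}\label{lem: split}
Let $M = M_A \cup M_B \cup \{(p,-q)\}$ be a Markov basis of the curve $C = [A \mid B]$, where $M_A \subseteq \ker(A)$, $M_B \subseteq \ker(B)$ and $p,q \ge 0$. Then $M_A$ and $M_B$ are Markov bases, and $M$ is a gluing of them. Moreover, $M$ is minimal if and only if $M_A$ and $M_B$ are.
\end{lemma}

\begin{proof}
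The map $(x,y) \mapsto Ax$ sends $\ker(C)$ onto $\ZZ A \cap \ZZ B$ and vanishes on $M_A \cup M_B$. Since $M$ generates $\ker(C)$, the image is generated by $g = Ap = Bq$, and $(p,-q)$ cannot be omitted from $M$. Let $x$ and $x'$ lie in one fiber of $A$, and join $(x,0)$ to $(x',0)$ using $M$. Each point $(s,t)$ of this path has $Bt = kg$ for some $k \in \NN$. Replacing it with $s+kp$ gives a path from $x$ to $x'$ whose nonzero steps lie in $\pm M_A$. So $M_A$ is a Markov basis, and so is $M_B$ by symmetry. For the last claim, apply this and the gluing of Markov bases to subsets of $M_A$ and $M_B$.
\end{proof}

\begin{proposition}[\cite{FS, FMS}]\label{prop: ci}
Every minimal Markov basis of a complete intersection monomial curve is glued from single columns.
\end{proposition}

\begin{proof}
Let $n \ge 2$. The Markov basis $M$ has $n-1$ moves, so it is a lattice basis. By \cite[Theorem~2.9]{FS}, the matrix whose rows are these moves is \textit{mixed dominating}: each row has entries of both signs, and no square submatrix has this property. By the decomposition theorem for such matrices \cite[Theorem~2.2]{FMS}, the set $M$ has the form in Lemma~\ref{lem: split} after permuting the columns. Since $|M_A| + |M_B| = n-2$, both $A$ and $B$ are complete intersections, and we conclude by induction.
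\end{proof}

\section{Stable Markov bases}\label{sec: stable}

In this section $M$ is a Markov basis, not necessarily minimal, of a monomial curve. We say that $u$ is \textit{pure at $i$} if $\supp(u^+) = \{i\}$. The following inequalities are modelled on those of \cite[Definition~4.2]{CK}.

\begin{definition}
Let $i \ne j$. We say that $M$ satisfies $R_{i,j}$ if $\pm M$ contains either
\begin{itemize}
\item a move $u$, pure at $i$, with $\delta(u) + 2u_j^- > 0$, or
\item a move $u$, pure at $j$, with $\delta(u) + 2u_i^- > 0$.
\end{itemize}
We say that $M$ satisfies (R) if it satisfies $R_{i,j}$ for all $i \neq j$.
\end{definition}

\begin{definition}
An index $i$ is \textit{heavy} if some multiple of $e_i$ is a heavy side of $M$, and \textit{light} otherwise. Let $T(M)$ be the set of light indices. We call $M$ \textit{stable} if it is distance reducing and satisfies:
\begin{itemize}
\item[(H)] if $\ell \in \ker(A)$ and $\ell_i < 0$ for all $i \in T(M)$, then $\ell^+$ dominates a heavy side of $M$.
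\end{itemize}
\end{definition}

The set $T(M)$ is never empty. Indeed, if $a_i$ is a largest entry of $A$ and $u$ is pure at $i$, then $a_iu_i = Au^- \le a_i\|u^-\|$, so $\delta(u) \le 0$. Note that a single column is stable. The main result of this section is the following.

\begin{theorem}\label{thm: stable characterisation}
For a distance reducing Markov basis $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is stable,
\item every Markov basis glued from $M$ and stable bases that reduces the distance of the circuits is distance reducing,
\item every Markov basis glued from $M$ and single columns that reduces the distance of the circuits is distance reducing.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1) \implies (2)$ follows from Lemma~\ref{lem: circuits} and Theorem~\ref{thm: gluing}, by induction on the number of gluings. Single columns are stable, so $(2) \implies (3)$. Proposition~\ref{prop: necessary} gives $(3) \implies (1)$.
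\end{proof}

\begin{lemma}\label{lem: circuits}
If $M$ reduces the distance of the circuits, then $M$ satisfies (R).
\end{lemma}

\begin{proof}
Fix $i \neq j$. After possibly exchanging them, some $u \in \pm M$ reduces the circuit $z$ with $z_i > 0 > z_j$. Then $u$ is pure at $i$, and its gain on $z$ is at most $\delta(u) + 2u_j^-$.
\end{proof}

\subsection{Gluing stable bases}

\begin{theorem}\label{thm: gluing}
Let $M$ be a gluing of $M_A$ and $M_B$ that satisfies (R). Then $M_A$ and $M_B$ satisfy (R). If they are both stable, then $M$ is stable.
\end{theorem}

\begin{proof}
Let $w = (p,-q)$ be the gluing move, and write $T_A = T(M_A)$ and $T_B = T(M_B)$. We first determine the shape of $w$, by a variant of the argument in \cite[Section~5.2]{CK}.

\medskip\noindent\textbf{Claim.}
After possibly exchanging $A$ and $B$, there are an index $j$ and an integer $c \ge 1$ such that:
\begin{itemize}
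\item[(a)] $q = ce_j$, and $\delta(w) \le 0$ if $w$ is pure,
\item[(b)] $T_B = \{j\}$, and $c - \|p\| + 2p_i > 0$ for all $i \in T_A$.
\end{itemize}

Let $i \in T_A$ and $j' \in T_B$. A move $u \in \pm M_A$ that is pure at $i$ has $\delta(u) \le 0$ and $u_{j'}^- = 0$, so it does not witness $R_{i,j'}$. The same holds for $\pm M_B$. Hence $R_{i,j'}$ is witnessed by $w$ or $-w$. In particular, one of $p$ and $q$ has a single nonzero entry. We name the two curves so that $q$ does, and so that $\|p\| \le \|q\|$ if both do. This gives (a).

If the witness is $-w$, then $j' = j$ and $c - \|p\| + 2p_i > 0$. If the witness is $w$, then $p = p_ie_i$ and $2q_{j'} > -\delta(w) \ge 0$. So again $j' = j$, and $c - \|p\| + 2p_i = c + p_i > 0$. This proves the claim.

\medskip
The condition $R_{i,i'}$ is automatic when $i$ is heavy. So $M_B$, which has only one light index, satisfies (R). By (a), the moves $\pm w$ do not witness $R_{i,i'}$ for two columns $i,i'$ of $A$. So $M_A$ satisfies (R) too. It also follows from (a) that $T_A \subseteq T(M)$, and that $j \in T(M)$ unless $c > \|p\|$.

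Now assume that $M_A$ and $M_B$ are stable. By \eqref{eqn: kernel}, each element of the kernel has the form
\[
z = (\ell + kp,\ \ell' - kce_j), \quad\text{where } \ell \in \ker(A),\ \ell' \in \ker(B),\ k \in \ZZ.
\]

\noindent\textbf{Distance reduction.}
Let $z \neq 0$. We may assume that $k \ge 0$. If $k = 0$, then $\ell$ or $\ell'$ is nonzero, and a move of $M_A$ or $M_B$ that reduces its distance does the same for $z$. Let $k \ge 1$. If $\ell$ is negative on all of $T_A$, then $z^+ \ge \ell^+$ dominates a heavy side, by (H) for $M_A$. If $\ell'_j > 0$, then $z^- \ge (-\ell')^+$ dominates a heavy side, by (H) for $M_B$. Otherwise $z_j \le -c$, and $z_i \ge p_i$ for some $i \in T_A$. Then the gain of $-w$ on $-z$ is at least $c - \|p\| + 2p_i$, which is positive by (b).

\medskip\noindent\textbf{Condition (H).}
Let $z$ be negative on $T(M)$. If $k \ge 0$, then $\ell$ is negative on $T_A$ and $z^+ \ge \ell^+$, so we apply (H) for $M_A$. If $k < 0$ and $\ell'_j < 0$, then $z^+ \ge (\ell')^+$, so we apply (H) for $M_B$. If $k < 0$ and $\ell'_j \ge 0$, then $z_j \ge c$. Hence $j \notin T(M)$, so $c > \|p\|$, and $z^+$ dominates the heavy side $ce_j$.
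\end{proof}

\subsection{Necessity of stability}

\begin{proposition}\label{prop: necessary}
Suppose that $M$ is distance reducing and not stable. Then three single columns can be glued to $M$ so that the result reduces the distance of the circuits and is not distance reducing.
\end{proposition}

\begin{proof}
Assume that the entries of $A$ are coprime, and let $\ell$ violate (H). Put
\[
\mu = A\ell^- \ge 1, \quad d = 3\mu, \quad c = \|\ell^-\| + d - 1.
\]
Since $\NN A$ contains all large integers, there is a prime $r > d$ with $r = Ah$ for some $h \in \NN^n$. The integers $d\mu$ and $(d-1)r$ are coprime. By Dirichlet's theorem, $b = kd\mu + (d-1)r$ is prime for infinitely many $k$. Fix such a $k$ that exceeds $c$, $\|h\|$, the entries of $A$, and the norms of the moves in $M$. Then $b > \max(k,d,r)$, and $\gcd(k,r) = \gcd(d,r) = \gcd(c,b) = 1$. Three applications of \eqref{eqn: construct} give the curve $C = [\,cdkA \mid cdr \mid cr \mid b\,]$, with gluing moves
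\[
u = ke_{n+1} - h, \quad u' = de_{n+2} - e_{n+1}, \quad w = ce_{n+3} - \ell^- - (d-1)e_{n+2}.
\]
Let $M' = M \cup \{u,u',w\}$. The sides $ke_{n+1}$ and $de_{n+2}$ are heavy, and $\delta(w) = 0$.

Let $y$ be a circuit of $C$, and consider its last nonzero coordinate. If its index is at most $n$, then $M$ reduces the distance of $y$. If the index is $n+1$ or $n+2$, then this coordinate is a multiple of $k$ or $d$ respectively, so a side of $y$ dominates a heavy side. Otherwise we may assume that $y_{n+3} > 0 > y_i$. The prime $b$ divides no other entry of $C$, so $y_i = -b$ and $y_{n+3} \ge c$. If $i \notin T(M)$, then $be_i$ dominates a heavy side of $M'$. If $i \in T(M)$, then $w_i^- > 0$, so $w$ reduces $y$.

It remains to show that $M'$ does not reduce the distance of
\[
z = \ell - u' - w = \ell^+ + e_{n+1} - e_{n+2} - ce_{n+3}.
\]
The moves of $M \cup \{u\}$ are supported on $[n+1]$, where $z$ is non-negative. By \eqref{eqn: gain}, they reduce the distance only if $z^+$ dominates one of their heavy sides. This is not the case, by the choice of $\ell$ and because $k > 1$. Among the sides of $u'$ and $w$, only $e_{n+1}$ and $ce_{n+3}$ are dominated by a side of $z$. The gain of $-u'$ on $z$ is $3-d \le 0$, and the gain of $w$ on $-z$ is $0$.
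\end{proof}

\section{Laplacian monomial curves}\label{sec: laplacian}

In this section we treat curves that need not admit a gluing, and we prove the main theorem.

\medskip\noindent\textbf{Setup.}
Let $A$ be a monomial curve of size $n \ge 3$. Suppose that $\ker(A)$ is generated as a group by vectors $f_1,\dots,f_n$ such that $f_i$ is pure at $i$ and $f_1 + \dots + f_n = 0$. For $i \neq j$, put $v_{ij} = -(f_i)_j \ge 0$. Let $\Gamma$ be the directed graph on $[n]$ with an arrow $i \to j$ whenever $v_{ij} > 0$. The \textit{cut} of a non-empty proper subset $S \subset [n]$ is $f_S = \sum_{i \in S} f_i$. We have $-f_S = f_{[n] \setminus S}$ and
\begin{equation}\label{eqn: cut}
(f_S)_j = \sum_{i \notin S} v_{ij} \ \text{ if } j \in S, \qquad (f_S)_j = -\sum_{i \in S} v_{ij} \ \text{ if } j \notin S.
\end{equation}
We call $S$ \textit{strong} if it induces a strongly connected subgraph of $\Gamma$. Singletons are strong.

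\begin{definition}\label{def: laplacian}
Assume that $\Gamma$ is strongly connected after the deletion of any one vertex. A \textit{Laplacian basis} is a set of cuts that contains, up to sign, the cut of every strong set.
\end{definition}

Laplacian bases are Markov bases by Lemma~\ref{lem: top} below.

\begin{theorem}\label{thm: main}
Let $M$ be a Markov basis of a monomial curve that is glued from single columns and Laplacian bases. The following are equivalent:
\begin{enumerate}
\item $M$ is distance reducing,
\item $M$ reduces the distance of the circuits,
\item $M$ satisfies (R),
\item $M$ is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(4) \implies (1) \implies (2)$ are trivial, and $(2) \implies (3)$ is Lemma~\ref{lem: circuits}. We prove $(3) \implies (4)$ by induction on the number of gluings. Single columns are stable, Laplacian bases are covered by Theorem~\ref{thm: laplacian}, and the inductive step is Theorem~\ref{thm: gluing}.
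\end{proof}

\subsection{Distance reduction by cuts}

The next lemma is a standard chip-firing argument. For the generation of Laplacian lattice ideals by cuts, see \cite{CRS, MS, OP}.

\begin{lemma}\label{lem: top}
Let $z = \sum_i \lambda_if_i \neq 0$ with $\lambda \in \ZZ^n$, and let $U$ be the set of indices at which $\lambda$ is maximal. There is a strong set $S \subseteq U$ such that $z_j \ge (f_S)_j \ge 0$ for all $j \in S$. In particular $f_S^+ \le z^+$. Every Laplacian basis is a Markov basis.
\end{lemma}

\begin{proof}
The set $U$ is proper because $z \neq 0$. Among the strongly connected components of the subgraph induced on $U$, choose one, $S$, that receives no arrow from the others. For $j \in S$ we have
\[
z_j = \sum_{i \neq j} v_{ij}(\lambda_j - \lambda_i) \ge \sum_{i \notin U} v_{ij} = \sum_{i \notin S} v_{ij} = (f_S)_j.
\]
Now let $x \neq y$ lie in one fiber, and apply this to $z = x-y$, with $\lambda$ shifted so that its minimum is $0$. Then $x - f_S$ lies in the fiber, and passing to it lowers $\sum_i \lambda_i$ while the minimum stays $0$. So we reach $y$ after finitely many steps.
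\end{proof}

\begin{theorem}\label{thm: laplacian}
A Laplacian basis that satisfies (R) is stable.
\end{theorem}

\begin{proof}
Let $M$ be the basis. If a cut $f_S$ is pure at $i$, then by \eqref{eqn: cut} we have $i \in S$, and there is no arrow from $[n] \setminus S$ to $S \setminus \{i\}$. Since $\Gamma$ with $i$ deleted is strongly connected, $S = \{i\}$. So the only pure moves in $\pm M$ are $f_1,\dots,f_n$, and $R_{i,j}$ reads
\begin{equation}\label{eqn: R laplacian}
\delta(f_i) + 2v_{ij} > 0 \quad\text{or}\quad \delta(f_j) + 2v_{ji} > 0.
\end{equation}

Let $z = \sum_i \lambda_i f_i \neq 0$. Apply Lemma~\ref{lem: top} to $z$ and to $-z$ to obtain strong sets $S$ and $S'$. They are disjoint, since $\lambda$ is maximal on $S$ and minimal on $S'$. For $j \in S'$ we have
\[
z_j^- \ge \sum_{i \notin S'} v_{ij} \ge \sum_{i \in S} v_{ij} = (f_S^-)_j.
\]
By Lemma~\ref{lem: gain} and symmetry, the gain of $f_S$ on $z$ and the gain of $f_{S'}$ on $-z$ are at least
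\[
\sum_{i \in S} \Big( \delta(f_i) + 2\sum_{j \in S'} v_{ij} \Big)
\quad\text{and}\quad
\sum_{j \in S'} \Big( \delta(f_j) + 2\sum_{i \in S} v_{ji} \Big)
\]
respectively. Suppose that neither gain is positive. Then the first sum has a non-positive term, indexed by some $i \in S$, and the second has a non-positive term, indexed by some $j \in S'$. This pair violates \eqref{eqn: R laplacian}. So $M$ is distance reducing.

For (H), let $\ell \in \ker(A)$ be negative on $T(M)$, and let $S$ be given by Lemma~\ref{lem: top} for $\ell$. Since $\ell$ is non-negative on $S$, every $i \in S$ is heavy, which means that $\delta(f_i) > 0$. Hence $\delta(f_S) > 0$, and $\ell^+$ dominates the heavy side $f_S^+$.
\end{proof}

\subsection{Curves with the circuit reduction property}

Suppose that all $v_{ij}$ are positive. We then call $A$ a \textit{complete Laplacian curve}. Every non-empty proper set is strong, and $f_S^+$ has support $S$. By \eqref{eqn: cut}, if $S \subsetneq S'$ then $(f_S)_j > (f_{S'})_j$ for $j \in S$. So by Lemma~\ref{lem: unique} the $2^{n-1}-1$ cuts, taken up to sign, form the unique minimal Markov basis. They all have full support, so $A$ admits no gluing.

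\begin{example}\label{ex: complete}
Let $n \ge 3$, and let $m_1,\dots,m_{n-1} \ge n$ be pairwise coprime with product $P$. For $i < n$ put $a_i = P/m_i$ and $f_i = m_ie_i - (1,\dots,1)$. Put $a_n = P - \sum_{i<n} a_i$ and $f_n = -\sum_{i<n} f_i$. The $f_i$ generate $\ker(A)$. Indeed, after adding a multiple of $f_1$ to $z \in \ker(A)$ we have $z_n = 0$, and then $m_i$ divides $z_i$ and $z = \sum_{i<n} (z_i/m_i)f_i$. So $A$ is a complete Laplacian curve. For $i<n$ we have $\delta(f_i) + 2v_{ij} = m_i - n + 2 > 0$, so its minimal Markov basis is distance reducing.
\end{example}

\begin{corollary}\label{cor: classes}
For each of the following curves, every minimal Markov basis is glued from single columns and Laplacian bases. So each has the circuit reduction property.
\begin{enumerate}
\item Complete intersections.
\item Complete Laplacian curves.
\item Curves of size at most $3$.
\item Gorenstein curves in $\mathbb A^4$.
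\item Any gluing $A \circ B$ of two curves on this list whose gluing degree exceeds the degrees of all minimal generators of $I_A$ and $I_B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Proposition~\ref{prop: ci}, and part (2) was shown above. By Herzog \cite{Herzog}, a curve in $\mathbb A^3$ that is not a complete intersection has a Markov basis $\{f_1,f_2,f_3\}$ with sum zero, where $f_i$ is pure at $i$ and has full support. So (3) follows from (1) and (2).

By Bresinsky \cite{Bresinsky}, a Gorenstein curve in $\mathbb A^4$ that is not a complete intersection has, after permuting the columns, a Markov basis $\{f_1,f_2,f_3,f_4,f_1+f_3\}$, where
\[
\begin{bmatrix} f_1 \\ f_2 \\ f_3 \\ f_4 \end{bmatrix} =
\begin{bmatrix}
c_1 & 0 & -v_{13} & -v_{14} \\
-v_{21} & c_2 & 0 & -v_{24} \\
-v_{31} & -v_{32} & c_3 & 0 \\
0 & -v_{42} & -v_{43} & c_4
\end{bmatrix}.
\]
Here the displayed $v_{ij}$ are positive and each column sums to zero. By Lemma~\ref{lem: unique}, this is the unique minimal Markov basis. The strong sets are the singletons, the pairs $\{1,3\}$ and $\{2,4\}$, and all triples. So the basis is Laplacian, which proves (4).

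For (5), let $g$ be the gluing degree and let $M$ be any minimal Markov basis. By comparison with a glued one, $M$ has one move of degree $g$ and all its other moves have smaller degree. Let $(x,y) \in M$, so that $Ax = -By \in g\ZZ$. If $Ax = 0$, then $x = 0$ or $y = 0$ by primitivity. Otherwise we may assume that $Ax \ge g$. Then $Ax^+ + By^+ \le g$ forces $x \ge 0 \ge y$, and $(x,y)$ is the move of degree $g$. This case must occur, since $M$ generates the kernel. So Lemma~\ref{lem: split} applies.
\end{proof}

\begin{corollary}\label{cor: size three}
Let $A$ be obtained by repeated gluing from components of size at most $3$, or from any other curves in Corollary~\ref{cor: classes}. A Markov basis glued from minimal Markov bases of the components is distance reducing if and only if it reduces the distance of the circuits. If $A$ has a unique minimal Markov basis, then $A$ has the circuit reduction property.
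\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm: main} and Corollary~\ref{cor: classes}. Such a glued basis exists and is minimal by Lemma~\ref{lem: split}, which gives the second claim.
\end{proof}

\section{Limits of the circuit test}\label{sec: limits}

In this section we show that the circuit test fails if we allow arbitrary components, arbitrary minimal Markov bases, or matrices with two rows.

\subsection{Components of size four}

\begin{theorem}\label{thm: not closed}
The curve $A = \begin{pmatrix} 26 & 31 & 19 & 54 \end{pmatrix}$ has a unique minimal Markov basis, which is distance reducing. The gluing $C = 2A \circ (127)$ has a unique minimal Markov basis, which reduces the distance of the circuits and is not distance reducing. So the circuit reduction property is not closed under gluing.
\end{theorem}

\begin{proof}
Consider the following elements of $\ker(A)$, whose sum is zero:
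\[
f_1 = (4,-1,-1,-1),\ f_2 = (-3,6,0,-2),\ f_3 = (-1,-1,3,0),\ f_4 = (0,-4,-2,3).
\]
The maximal minors of the matrix with rows $f_1,f_2,f_3$ are, up to sign, the entries of $A$. These are coprime, so $f_1,f_2,f_3$ generate $\ker(A)$. All triples are strong, and the strong pairs are $\{1,2\}$, $\{1,3\}$ and $\{2,4\}$. The cut $\ell = f_1 + f_2 = (1,5,-1,-3)$ is redundant, because its sides are joined by the path $(1,5,0,0)$, $(0,4,3,0)$, $(0,0,1,3)$ with steps $f_3$ and $f_4$. So $M = \{f_1,f_2,f_3,f_4,f_1+f_3\}$ is a Markov basis of $A$. By \eqref{eqn: construct}, the curve $C$ is a gluing with move $w = (0,0,1,2,-2)$. Written as monomials, the sides of $M \cup \{w\}$ are
\[
x_1^4,\ x_2x_3x_4,\quad x_2^6,\ x_1^3x_4^2,\quad x_3^3,\ x_1x_2,\quad x_4^3,\ x_2^4x_3^2,\quad x_1^3x_3^2,\ x_2^2x_4,\quad x_3x_4^2,\ x_5^2.
\]
None divides another, so both uniqueness claims follow from Lemma~\ref{lem: unique}.

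We show that $M$ is distance reducing. Let $z = \lambda_1f_1 + \lambda_2f_2 + \lambda_3f_3 \ne 0$, where we may assume that some $\lambda_i$ is positive. Lemma~\ref{lem: top} gives a strong set $S \subseteq \{1,2,3\}$ with $f_S^+ \le z^+$. Since $\delta(f_S) = |S| > 0$, we are done unless $S = \{1,2\}$. In that case $z_2 \ge 5$ and $z_4 = -\lambda_1 - 2\lambda_2 \le -3$, so the gain of $f_4$ on $-z$ is at least $-3 + 2 \cdot 4 > 0$.

The circuits of $C$ outside $\ker(A)$ are $\pm(127e_i - 2a_ie_5)$. For $i \le 3$, the side $127e_i$ dominates the heavy side $f_i^+$. For $i = 4$, the move $-w$ reduces $(0,0,0,-127,108)$. Finally, let
\[
z = \ell + w = (1,5,0,-1,-2).
\]
The only listed sides dominated by a side of $z$ are $x_1x_2$ and $x_5^2$. Since $\|z + f_3\| = \|z - w\| = 10$ and $\|z\| = 9$, the distance of $z$ is not reduced.
\end{proof}

\subsection{Markov bases that are not glued}

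We begin with a small counterexample to \cite[Conjecture~9.1]{CK}.

\begin{example}\label{ex: not glued}
The curve $\begin{pmatrix} 4 & 5 & 11 \end{pmatrix}$ is the case $(m_1,m_2) = (5,4)$ of Example~\ref{ex: complete}. The gluing $\begin{pmatrix} 20 & 25 & 55 \end{pmatrix} \circ (8)$ has the minimal Markov basis
\[
f_1 = (4,-1,-1,0),\ f_2 = (-1,3,-1,0),\ f_3 = (-3,-2,2,0),\ w = (-2,0,0,5).
\]
Replace $f_3$ with $f_3' = f_3 - w = (-1,-2,2,-5)$. The sides of $f_3$ are still joined, through $(1,2,0,5)$, so $M = \{f_1,f_2,f_3',w\}$ is a minimal Markov basis. Up to sign, the circuits are
\[
(5,-4,0,0),\ (11,0,-4,0),\ (0,11,-5,0),\ w,\ (0,-8,0,25),\ (0,0,-8,55).
\]
The positive side of each dominates one of the heavy sides $4e_1$, $3e_2$, $5e_4$. However, only $f_3'$ and $w$ can be applied to a side of $f_3$. We have $\|f_3 - f_3'\| = 7 = \|f_3\|$ and $\|f_3 - w\| = 10$. So $M$ is not distance reducing.
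\end{example}

\begin{remark}
The result \cite[Theorem~6.8]{CK} on glued curves in $\mathbb A^4$ is proved for Markov bases of the glued form described in \cite[Proposition~6.6]{CK}. Example~\ref{ex: not glued} shows that not every minimal Markov basis has this form, and that the result must be restricted to those that do.
\end{remark}

Condition (R) can be checked in polynomial time. The next theorem shows that, unless $\mathrm P = \mathrm{NP}$, no such criterion covers all minimal Markov bases of the same curves.

\begin{theorem}\label{thm: hardness}
Consider pairs $(C,M)$, written in binary, such that $C$ is a monomial curve glued from one component of size $3$ and components of size $1$, and $M$ is a minimal Markov basis that reduces the distance of the circuits.
\begin{enumerate}
\item Given such a pair, it is coNP-complete to decide whether $M$ is distance reducing.
\item For each $n \ge 6$ there is such a pair of size $n$ for which $M$ is not distance reducing, although it reduces the distance of every nonzero $z \in \ker(C)$ with $|\supp(z)| \le n-3$.
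\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eqn: gain}, if $M$ is not distance reducing then it fails on a primitive vector. By \cite[Theorem~4.7]{Sturmfels}, the entries of a primitive vector are bounded in absolute value by $2n$ times the largest entry of $C$. So the problem lies in coNP.

For hardness we use the NP-complete problem \textsc{Subset Sum} \cite{Karp}. Its input consists of positive integers $b_1,\dots,b_k$ and $b \le \sum_i b_i$, and it asks whether $\sum_i \lambda_ib_i = b$ for some $\lambda_i \in \{0,1\}$. We construct a pair of size $n = k+5$. Put
\[
D = 1 + \sum_i b_i, \quad r = D - b, \quad c_i = 1 + i \cdot k!\,(D-1)\,b_1 \cdots b_k, \quad P = c_1 \cdots c_k.
\]
The $c_i$ are pairwise coprime. Each $c_i$ is larger than $b_i$ and coprime to $(D-1)b_i$. Put also
\begin{gather*}
\alpha = rP + \sum_i b_iP/c_i, \quad \beta = (D-1)\alpha, \quad N = \beta DP, \quad m = N+1, \\
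K = N - 1 - \beta P, \quad H = Km + \alpha\beta.
\end{gather*}
All these numbers are computable in polynomial time. We have $\alpha \ge 3$, $m > \alpha \ge r+k$, $K \ge 1$ and $H \ge m+9$. Modulo $\beta$ we have $m \equiv 1$ and $H \equiv -1$. Since $\alpha$ divides $\beta$, it follows that $\gcd(H,m) = 1$ and $\gcd(mH,\beta) = 1$.

\medskip\noindent\textbf{The curve.}
On the coordinates $1,2,3$, let $A = \begin{pmatrix} H & m^2 & m(NH-m) \end{pmatrix}$ and
\[
f_1 = (Nm,-1,-1), \quad f_2 = (-m,H-1,-1), \quad f_3 = (-(N-1)m,\,-(H-2),\,2).
\]
The cross product of $f_1$ and $f_2$ is $A$, which has coprime entries. So they generate $\ker(A)$, and $A$ is a complete Laplacian curve with minimal Markov basis $\{f_1,f_2,f_3\}$. On the coordinates $4,\dots,k+5$, let
\[
B = \begin{pmatrix} DP & (D-1)P & (D-1)b_1P/c_1 & \dots & (D-1)b_kP/c_k \end{pmatrix}.
\]
This curve arises from $\begin{pmatrix} D & D-1 \end{pmatrix}$ by gluing $k$ single columns as in \eqref{eqn: construct}. So it has coprime entries and the minimal Markov basis
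\[
u_0 = De_5 - (D-1)e_4, \qquad u_i = c_ie_{5+i} - b_ie_5 \quad\text{for } i \in [k].
\]
Let $q = re_5 + e_6 + \dots + e_{k+5}$, so that $Bq = \beta$. By \eqref{eqn: construct}, the curve $C = [\,\beta A \mid mHB\,]$ is a gluing with move $w = me_1 - q$.

\medskip\noindent\textbf{The Markov basis.}
We have $B(Nq) = B(\beta^2e_4)$ and $B(\beta Pq) = B(\alpha\beta e_5)$. So the moves $w,u_0,\dots,u_k$ join $Nme_1$ to $\beta^2e_4$, and they join $(N-1)me_1$ to $Kme_1 + \alpha\beta e_5$. Hence, in the glued basis, we may replace $f_1$ and $f_3$ with
\[
f_1' = \beta^2e_4 - e_2 - e_3 \quad\text{and}\quad f_3' = 2e_3 - Kme_1 - (H-2)e_2 - \alpha\beta e_5.
\]
The number of moves is unchanged, so $M = \{f_1',f_2,f_3',w,u_0,\dots,u_k\}$ is a minimal Markov basis. Its heavy sides include
\begin{equation}\label{eqn: heavy sides}
me_1, \quad (H-1)e_2, \quad \beta^2e_4, \quad De_5, \quad c_ie_{5+i} \ \text{ for } i \in [k].
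\end{equation}
Every $z \in \ker(C)$ is an integer combination $z = \lambda f_2 + \lambda'w + \mu f_1' + \sum_{i=0}^k \lambda_iu_i$, and then
\begin{align*}
z_1 &= m(\lambda' - \lambda), & z_2 &= (H-1)\lambda - \mu, & z_3 &= -\lambda - \mu, \\
z_4 &= \beta^2\mu - (D-1)\lambda_0, & z_5 &= D\lambda_0 - r\lambda' - \textstyle\sum_{i=1}^k b_i\lambda_i, & z_{5+i} &= c_i\lambda_i - \lambda'.
\end{align*}

\noindent\textbf{An unreduced vector gives a solution.}
Suppose that $M$ does not reduce the distance of $z \neq 0$. We may assume that $\lambda \ge 0$. Neither side of $z$ dominates a vector in \eqref{eqn: heavy sides}. From $|z_1| < m$ we get $\lambda' = \lambda$. The bounds on $z_{5+i}$, $z_5$ and $z_4$ say that the integers $\lambda_i$, $\lambda_0$ and $\mu$ differ by less than $1$ from
\[
\frac{\lambda}{c_i}, \qquad \frac{r\lambda + \sum_{i=1}^k b_i\lambda_i}{D}, \qquad \frac{(D-1)\lambda_0}{\beta^2}
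\]
respectively. Since $r < D$, $\sum_i b_i < D$ and $\beta^2 \ge 3(D-1)$, we obtain in turn
\[
0 \le \lambda_i \le \lambda \ \text{ for } i \in [k], \qquad 0 \le \lambda_0 \le 2\lambda, \qquad 0 \le \mu \le \lambda.
\]
In particular $\lambda \neq 0$. Now $(H-2)\lambda \le z_2 < H-1$ forces $\lambda = \mu = 1$. So $\lambda_i \in \{0,1\}$ for $i \in [k]$, and
\begin{equation}\label{eqn: candidate}
z_1 = 0, \quad z_2 = H-2, \quad z_3 = -2, \quad z_4 \ge D-1, \quad z_{5+i} \in \{-1, c_i - 1\}.
\end{equation}
We have $\delta(f_3') = -2(H-2)$. So, for any $z$ satisfying \eqref{eqn: candidate}, the gain of $-u_0$ on $z$ and the gain of $f_3'$ on $-z$ are
\begin{equation}\label{eqn: two gains}
-1 + 2\min(D,z_5^-) \quad\text{and}\quad 2\min(\alpha\beta,z_5^+).
\end{equation}
Neither is positive, so $z_5 = 0$. Thus $D$ divides $r + \sum_{i=1}^k b_i\lambda_i$, which lies strictly between $0$ and $2D$. Therefore $\sum_{i=1}^k b_i\lambda_i = D - r = b$.

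By \eqref{eqn: candidate} we also have $|\supp(z)| = n-2 \ge 4$. In particular, $M$ always reduces the distance of the circuits.

\medskip\noindent\textbf{A solution gives an unreduced vector.}
Given a solution $\lambda_1,\dots,\lambda_k$, put $\lambda = \lambda' = \mu = \lambda_0 = 1$. The resulting $z$ satisfies \eqref{eqn: candidate}, with $z_4 < \beta^2$ and $z_5 = 0$. Its sides dominate no vector in \eqref{eqn: heavy sides}, no vector involving $e_1$ or $e_5$, and not $e_2 + e_3$. The only other sides of $M$ are $(D-1)e_4$ and $2e_3$, and by \eqref{eqn: two gains} the corresponding gains are $-1$ and $0$.

So $M$ is distance reducing if and only if the instance has no solution. This proves (1). For (2), take any solvable instance with $k = n-5$.
\end{proof}

\subsection{Complete intersections with two rows}

\begin{proposition}\label{prop: projective}
The homogeneous matrix
\[
A = \begin{pmatrix} 1 & 1 & 1 & 1 & 1 & 1 \\ 0 & 39 & 60 & 156 & 160 & 360 \end{pmatrix}
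\]
is a complete intersection that does not have the circuit reduction property.
\end{proposition}

\begin{proof}
Let $M$ consist of the rows of
\[
\begin{bmatrix} f_2 \\ f_3 \\ f_4 \\ f_5 \end{bmatrix} =
\begin{bmatrix}
-3 & 4 & 0 & -1 & 0 & 0 \\
-5 & 0 & 6 & 0 & 0 & -1 \\
-2 & 0 & -1 & 5 & 0 & -2 \\
0 & 0 & -2 & 0 & 3 & -1
\end{bmatrix}.
\]
Start with columns $1$ and $6$, and add the columns $3,4,2,5$ in this order. The groups generated are $\ZZ \times g\ZZ$ for $g = 360, 60, 12, 3, 1$. When column $j$ is added, the index of the old group in the new one is the positive entry of $f_j$, and $f_j^-$ is supported on the earlier columns. So each step is a gluing of affine semigroups with move $f_j$. By \cite[Theorem~1.4]{Rosales}, the set $M$ is a Markov basis. Hence $A$ is a complete intersection and $M$ is minimal.

Here $\delta$ vanishes on $\ker(A)$. So $u$ reduces $z$ if and only if $u^+ \le z^+$ and the supports of $u^-$ and $z^-$ meet. Up to sign there are twenty circuits, one for each triple of coordinates, and their signs alternate. Every $z \in \ker(A)$ has $z_2 \in 4\ZZ$ and $z_5 \in 3\ZZ$. Hence $f_2$ reduces the distance of the circuits supported on $123$, $124$, $125$, $126$, $245$, $246$, and $f_5$ does so for $135$, $235$, $156$, $256$, $356$, $456$. The move $f_3$ reduces the circuits
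\[
f_3, \quad (-8,0,13,-5,0,0), \quad (0,-100,107,0,0,-7),
\]
and $f_4$ reduces the remaining five:
\begin{gather*}
(-1,0,0,40,-39,0), \quad (-17,0,0,30,0,-13), \quad (0,32,-39,7,0,0), \\
(0,0,-1,25,-24,0), \quad (0,0,-17,25,0,-8).
\end{gather*}
Now let $z = f_2 - f_3 + f_4 - f_5 = (0,4,-5,4,-3,0)$. The only sides of $M$ dominated by a side of $z$ are $f_2^+ \le z^+$ and $f_5^+ \le z^-$. Since $\|z - f_2\| = \|z + f_5\| = \|z\| = 16$, the basis $M$ is not distance reducing.
\end{proof}

\section{Discussion}\label{sec: discussion}

By Theorem~\ref{thm: stable characterisation}, extending the circuit test to further distance reducing components amounts to deciding which of them are stable. Every distance reducing minimal Markov basis of a curve of size at most $3$ is stable. In size $4$ this holds for Gorenstein and complete Laplacian curves, and it fails for the curve $A$ in Theorem~\ref{thm: not closed}.

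\begin{question}
Which monomial curves in $\mathbb A^4$ have a stable minimal Markov basis?
\end{question}

We have answered \cite[Question~9.4]{CK} only for Laplacian bases. The curves in Theorem~\ref{thm: hardness} are glued and have many minimal Markov bases, so that theorem does not rule out an efficient criterion in the following cases.

\begin{question}
Is distance reduction coNP-hard for monomial curves that admit no gluing, or for those with a unique minimal Markov basis?
\end{question}

\end{document}
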